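# Cuckoo Tables Beyond the Threshold: The Exact Space Complexity of $k$-Probe Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-probe hash function for a set of $n$ keys offers each key $k$ slots of a table, such that all keys can be stored in distinct slots. For $k=1$ this is a perfect hash function, which needs $1.44$ bits per key when the table is full. For larger $k$, Schmidt and Siegel (1990) showed that a full table needs between $\Omega(e^{-k}/k^2)$ and $O(e^{-k})$ bits per key.

We close this gap by determining the optimal number of bits per key exactly, for every $k$ and every load factor. A full table needs $0.1068$ bits per key for $k=3$, $0.0322$ for $k=4$, and $(1+o(1))\,e^{-k}\log_2 e$ as $k$ grows. The main step is to find the exponential rate at which the success probability of cuckoo hashing decays above its load threshold. We also give a linear-time construction that comes arbitrarily close to the optimum and is evaluated in $O(k)$ time.

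## 1 Introduction

Suppose we store a set $S$ of $n$ keys from the universe $[u]=\{1,\dots,u\}$ in a table with $m\ge n$ slots. If a lookup may inspect only one slot, we need a *perfect hash function* for $S$. The function depends on $S$, so it has to be stored too. For $m=n$ and a large universe, this takes $\log_2e\approx1.44$ bits per key [9, 18]. This paper determines what remains of that cost when a lookup may inspect several slots.

**Hashing With $k$ Probes.** A *$k$-probe hash function* $h$ maps each element of $[u]$ to a set of at most $k$ slots. It *serves* $S$ if the keys of $S$ can be stored in distinct slots, each key in one of the slots that $h$ offers it. Such functions are also called *oblivious*, because the probed slots do not depend on the contents of the table. We write $\mathrm{Space}_k(n,m,u)$ for the binary logarithm of the size of the smallest family of such functions in which every $n$-set is served by some member.

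Schmidt and Siegel [20] studied this quantity for $m=n$. Apart from an additive term of order $\log\log u$, they proved a lower bound of $\Omega(ne^{-k}/k^2)$ and a probabilistic upper bound of $O(ne^{-k})$. To our knowledge the gap has remained, and the leading constant was not known for any $k\ge3$.

**Overloaded Cuckoo Tables.** Cuckoo hashing [6, 19] chooses the $k$ slots of each key at random. This succeeds with high probability if the *load factor* $\alpha=n/m$ is below a threshold $\alpha_k^*<1$. Above the threshold, we can still try random functions until one works and then store its index. The cost depends on the success probability of an overloaded table. This probability was left as an open question in the work on SicHash [15], and ShockHash [16] determines it for $k=2$ and $\alpha=1$.

**Contribution.** Our main contribution (Section 3) is an explicit function $R_k(\alpha)$ such that cuckoo hashing succeeds with probability $e^{-(R_k(\alpha)+o(1))m}$ and
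$$\mathrm{Space}_k(n,m,u)=(R_k(\alpha)+o(1))\,m\log_2e .$$
This holds for all $k\ge2$ and $\alpha\in(0,1]$. The lower bound on space applies to arbitrary hash functions. Our second contribution (Section 4) is a data structure that approaches this bound with linear construction time and $O(k)$ evaluation time.

## 2 Related Work

**One Probe.** Hagerup and Tholey [12] attain the space bound for minimal perfect hashing up to lower order terms, with constant evaluation time. Groot Koerkamp et al. [11] give tight bounds for the variant in which each key is sent to a single bin that holds several keys. In both cases the hash function fixes where each key goes. With several probes, success instead depends on the existence of a matching.

**Adaptive Probes.** If later probes may depend on the keys seen in earlier ones, then the arrangement of the keys can itself store information. Fiat et al. [5] use this to search a full table with very little additional memory. Our lower bound does not apply to that model.

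**Load Thresholds and Beyond.** For $k\ge3$, the thresholds $\alpha_k^*$ were found independently in [4, 7, 10]. Zhang and Ren [21] give dynamic programs that compute the failure probability for concrete $n$ and $m$. We determine its asymptotics in closed form. The case $k=2$ is closely related to the probability that a supercritical random graph is a forest, for which see Biskup et al. [2]. Our main interest is $k\ge3$.

**Techniques.** Kovačević [14] showed that uniform sampling maximizes the probability of drawing an independent set in a transitive matroid, using the log-concavity theorem of Anari et al. [1]. We use his argument to pass from arbitrary hash functions to random ones. Our upper bound on the success probability uses the interpolation method for sparse systems of Franz and Leone [8]. Our lower bound uses the matching theorem of Frieze and Melsted [10] and the standard tree recursion for peeling [17].

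## 3 Optimal Space

Throughout, $k\ge2$ is fixed. A sequence of slot sets or slot tuples is *placeable* if it has a system of distinct representatives. Let $P(n,m)$ be the probability that $n$ independent uniform tuples from $[m]^k$ are placeable. Let $P^*(n,m)$ be the same probability for uniform $k$-element subsets of $[m]$. Both are non-increasing in $n$. The proofs for this section are in Appendix A.

### 3.1 The Rate Function

For $k\ge3$, let $\tau>0$ and $y$ be the unique numbers with
$$y=\frac{\tau}{e^\tau-1}=1-\frac{\tau}{k}.$$
For $k=2$ we use the limiting values $\tau=0$ and $y=1$. Put $x_0=1-e^{-\tau}$. For $x\in[x_0,1]$ define
$$\alpha(x)=\frac yk\,x^{2-k}\,(1+x+\dots+x^{k-1})+\frac{\tau x}{k}.$$

This function is convex and satisfies $\alpha(1)=1$. Its value at $x_0$ is the load threshold $\alpha_k^*<1$. Hence every $\alpha\in(\alpha_k^*,1]$ equals $\alpha(x)$ for exactly one $x\in(x_0,1]$. With this $x$, we define
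$$R_k(\alpha)=(y+\tau)\,x+(1-\alpha)\ln(1-x)-\alpha\ln\frac{\alpha k\,x^{k-2}}{y}.$$
The middle term is read as $0$ for $x=1$. For $\alpha\le\alpha_k^*$ we set $R_k(\alpha)=0$.

### 3.2 Success Probability and Space

In both theorems, $n\le m$, $m\to\infty$ and $n/m\to\alpha\in(0,1]$.

**Theorem 1.** *Both $P(n,m)$ and $P^*(n,m)$ are of the form $e^{-(R_k(\alpha)+o(1))m}$.*

**Theorem 2.** *If $u/n\to\infty$, then*
$$(R_k(\alpha)-o(1))\,m\log_2e\ \le\ \mathrm{Space}_k(n,m,u)\ \le\ (R_k(\alpha)+o(1))\,m\log_2e+\log_2\ln u .$$

The lower bound also holds for a uniformly random key set, and even if shared randomness is free. For the full tables of Schmidt and Siegel, the formula simplifies.

**Corollary 3.** *Let $m=n$, $u/n\to\infty$ and $\log\log u=o(n)$. The optimal number of bits per key tends to $R_k(1)\log_2e$, where*
$$R_k(1)=\tau+y-\ln\frac ky=\bigl(1+O(k^2e^{-k})\bigr)\,e^{-k}.$$

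| $k$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Threshold $\alpha_k^*$ | 0.5 | 0.9179 | 0.9768 | 0.9924 | 0.9974 |
| Bits per key for a full table | 0.4427 | 0.1068 | 0.0322 | 0.0107 | 0.0038 |

**What we do not prove.** We do not bound the $o(1)$ terms, so the theorems make no claim about a concrete $n$ or about $k$ growing with $n$. We also consider only slots that hold a single key.

**Intuition: What $x$ and $y$ mean.** Call a slot *frozen* if every placement uses it. The cheapest way for an overloaded table to be placeable is for an $x$-fraction of the slots to be frozen. These slots form a full table of their own, and the remaining keys are placed greedily in the other slots. Inside a full table, a $y$-fraction of the keys can be removed one by one, each being the last candidate for some slot. The other keys form a core with as many keys as slots. Only $x$ depends on the load factor. Our lower bound on $P$ counts tables of this shape, and the upper bound shows that all other shapes together do not improve the exponent.

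## 4 Approaching the Bound in Linear Time

Trying random functions on all of $S$ takes exponential time. As in [12], we avoid this by partitioning and table lookup. We work on a word RAM whose words hold a key or a slot index.

**Theorem 4.** *Fix $k\ge2$, $\alpha\in(0,1]$ and $\varepsilon>0$, and let $m=\lceil n/\alpha\rceil$. For every $n$-set $S\subseteq[u]$ we can construct, in expected time $O(n+\log\log u)$, a $k$-probe hash function that serves $S$, is evaluated in time $O(k)$, and occupies*
$$R_k(\alpha)\,m\log_2e+\varepsilon n+O(\log u)\quad\text{bits.}$$
*The constants in the construction time and in the term $O(\log u)$ depend on $k$, $\alpha$ and $\varepsilon$.*

*Proof.* Let $c=R_k(\alpha)\log_2(e)/\alpha$. By Theorem 1 there is a constant $C$ with
$$-\log_2P(s,\lfloor s/\alpha\rfloor)\le(c+\varepsilon/2)\,s+C\qquad\text{for all }s\ge1.$$
Let $b$ be a large constant power of two. We may assume $n\ge b$. Choose a power of two $B$ with $b\le n/B<2b$.

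We use a pairwise independent hash function [3], stored in $O(\log u)$ bits, to give each key a *partition* in $[B]$ and a *signature* in $[b^4]$. A partition is *bad* if it has more than $b^2$ keys or two keys with the same signature.

By Markov's inequality, a given key is in an oversized partition with probability at most $2/b$. The expected number of pairs that agree in both partition and signature is at most $n/b^3$. Each such pair spoils at most $b^2$ keys outside of oversized partitions. So bad partitions contain at most $3n/b$ keys in expectation. We redraw the function until they contain at most $6n/b$ keys. This takes $O(1)$ attempts in expectation, each checked in time $O(n)$.

A good partition with $s\ge1$ keys receives $\lfloor s/\alpha\rfloor$ slots of its own. For every $s\le b^2$ we tabulate a smallest family that serves all $s$-subsets of $[b^4]$ with that many slots. These tables have constant size and are found by exhaustive search. Each good partition stores $s$ and the index of a function that serves its signatures. By (4) in Appendix A.5, this takes at most $(c+\varepsilon/2)s+C+O(\log b)$ bits.

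We store a flag for each bad partition. The prefix sums of the slot counts and of the record lengths are stored in Elias–Fano coding with constant-time access, at $O(\log b)$ bits per partition. Enough slots remain for the keys of bad partitions. We map them there with the minimal perfect hash function of [12], which takes $O(n/b+\log\log u)$ bits, constant evaluation time and expected construction time $O(n+\log\log u)$.

The total is $(c+\varepsilon/2)n+O\bigl(n(C+\log b)/b\bigr)+O(\log u)$ bits, which gives the claim for large $b$. An evaluation reads $O(1)$ words and one table entry of $k$ slots. ∎

The lookup tables are far too large for practical use.

## 5 Conclusion and Future Work

We determined the trade-off between the number of probes, the load factor and the size of an oblivious hash function. In particular, the upper bound of Schmidt and Siegel has the correct order, and the leading constant for large $k$ is $\log_2 e$.

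Future work may consider slots that hold several keys. Our upper bound on the success probability appears to adapt readily, while the lower bound needs a new counting argument. It would also be useful to have a practical three-probe construction close to $0.107$ bits per key.

## References

1. N. Anari, S. Oveis Gharan, C. Vinzant. Log-concave polynomials I: Entropy and a deterministic approximation algorithm for counting bases of matroids. arXiv:1807.00929.
2. M. Biskup, L. Chayes, S. A. Smith. Large-deviations/thermodynamic approach to percolation on the complete graph. *Random Struct. Algorithms*, 2007.
3. M. Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. STACS 1996.
4. M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh, M. Rink. Tight thresholds for cuckoo hashing via XORSAT. ICALP 2010.
5. A. Fiat, M. Naor, J. P. Schmidt, A. Siegel. Nonoblivious hashing. *J. ACM*, 1992.
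6. D. Fotakis, R. Pagh, P. Sanders, P. Spirakis. Space efficient hash tables with worst case constant access time. *Theory Comput. Syst.*, 2005.
7. N. Fountoulakis, K. Panagiotou. Sharp load thresholds for cuckoo hashing. *Random Struct. Algorithms*, 2012.
8. S. Franz, M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.*, 2003.
9. M. L. Fredman, J. Komlós. On the size of separating systems and families of perfect hash functions. *SIAM J. Algebraic Discrete Methods*, 1984.
10. A. Frieze, P. Melsted. Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables. *Random Struct. Algorithms*, 2012. arXiv:0910.5535.
11. R. Groot Koerkamp, S. Hermann, P. Sanders, S. Walzer. Non-minimal $k$-perfect hashing: Tight lower bounds and an application to fast static hash tables. arXiv:2607.07257.
12. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
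13. P. Flajolet, R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
14. M. Kovačević. Maximum probability of independence in transitive matroids. arXiv:2605.23291.
15. H.-P. Lehmann, P. Sanders, S. Walzer. SicHash – Small irregular cuckoo tables for perfect hashing. ALENEX 2023.
16. H.-P. Lehmann, P. Sanders, S. Walzer. ShockHash: Towards optimal-space minimal perfect hashing beyond brute-force. arXiv:2308.09561.
17. M. Luby, M. Mitzenmacher, M. A. Shokrollahi. Analysis of random processes via And-Or tree evaluation. SODA 1998.
18. K. Mehlhorn. On the program size of perfect and universal hash functions. FOCS 1982.
19. R. Pagh, F. F. Rodler. Cuckoo hashing. *J. Algorithms*, 2004.
20. J. P. Schmidt, A. Siegel. The spatial complexity of oblivious $k$-probe hash functions. *SIAM J. Comput.*, 1990.
21. C. Zhang, L. Ren. Exact failure probabilities for $d$-choice cuckoo hashing. arXiv:2611.17688.

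## A Full Proofs

We write $H(p)=-p\ln p-(1-p)\ln(1-p)$. We begin with the facts about the constants of Section 3.1.

**Observation 5.** *For $k\ge3$, the number $\tau$ exists and is unique. Moreover $\tau>k-1$ and $(k-1)y<2/3$. For all $k\ge2$ we have $(k-1)y\le1$ and $x_0\ge\frac{k-2}{k-1}$.*

*Proof.* The case $k=2$ is immediate, so let $k\ge3$. The function $\psi(t)=t/k+t/(e^t-1)$ is strictly convex on $t\ge0$, has $\psi(0)=1$, and tends to infinity. Since $k(k-1)<e^{k-1}-1$, we have $\psi(k-1)<1$. So $\psi(\tau)=1$ has exactly one positive solution, and it exceeds $k-1$. Consequently
$$(k-1)y<\frac{(k-1)^2}{e^{k-1}-1}\le\frac4{e^2-1}<\frac23 .$$
Finally, $e^\tau-1\le\tau e^\tau$ gives $1-x_0=e^{-\tau}\le y\le\frac1{k-1}$. ∎

For $x\in[x_0,1)$ we use the abbreviations
$$\alpha=\alpha(x),\qquad\lambda=\frac{y\,x^{2-k}}{k(1-x)},\qquad\mu=\lambda kx^{k-1}=\frac{yx}{1-x},\qquad D=1-x^k-kx^{k-1}(1-x).$$
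By definition, $\alpha=\lambda(1-x^k)+\tau x/k$. Together with $y+\tau/k=1$, this gives
$$\lambda-\alpha=\frac{(\mu-\tau)x}{k}\qquad\text{and}\qquad\lambda D=\alpha-x.\tag{1}$$
The expression that defines $R_k(\alpha)$ can be written as
$$\rho(x):=(y+\tau)x+\ln(1-x)-\alpha\ln(\alpha/\lambda).\tag{2}$$
As $x\to1$ we have $1-\alpha(x)=O(1-x)$, and hence $\rho(x)\to R_k(1)$.

At $x=x_0$ we have $\mu=\tau$, so $\alpha=\lambda$. Also $(y+\tau)x_0=\tau=-\ln(1-x_0)$, so $\rho(x_0)=0$. The value $\alpha(x_0)$ is $1/2$ for $k=2$ and $\tau/(kx_0^{k-1})$ for $k\ge3$, which is the known threshold. It is less than $1$ because $x_0^{k-1}\ge1-(k-1)e^{-\tau}>1-y=\tau/k$ for $k\geq 3$.

The following lemma absorbs small changes of $n$ and $m$.

**Lemma 6 (Padding).** *Let $n'\le n\le m$ and $n'\le m'\le m$, and put $r=n-n'$. Then*
$$P(n,m)\ge P(n',m')\cdot e^{-k(m-m')}\cdot r!/m^r.$$
*In particular, if $r$ and $m-m'$ are $O(\delta m)$ for a small $\delta>0$, the loss is a factor of $e^{-O(\delta\ln(1/\delta))m}$.*

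*Proof.* The first $n'$ tuples use only the first $m'$ slots with probability $(m'/m)^{kn'}\ge e^{-k(m-m')}$. Given this, they are placeable with probability $P(n',m')$. When $i$ keys are placed, the first entry of the next tuple is a free slot with probability $(m-i)/m\ge(n-i)/m$. Multiply over $i=n',\dots,n-1$. ∎

### A.1 Upper Bound on the Success Probability

**Lemma 7.** *If $x\in(x_0,1)$ and $n/m\to\alpha(x)$, then $P^*(n,m)\le e^{-(\rho(x)-o(1))m}$.*

*Proof.* For a finite sequence $G$ of slot sets, let $\operatorname{def}(G)$ be the number of sets left over by a maximum matching of sets to slots. Call a slot *frozen* if every maximum matching uses it.

Adding a set $A$ increases $\operatorname{def}$ by one if all slots of $A$ are frozen, and leaves it unchanged otherwise. Indeed, a maximum matching that misses a slot of $A$ can be extended. Conversely, a larger matching must match $A$ to some slot, and removing that pair gives a maximum matching of $G$ that misses the slot.

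Let $q=\tau/\mu$. Since $x>x_0$, we have $0\le q<1$. For $t\in[0,1]$, let $G_t$ consist of $\mathrm{Po}(t\lambda m)$ uniform $k$-sets and $\mathrm{Po}((1-t)\mu m)$ uniform singletons, all independent. With the convention $0^0=1$, define
$$Z(t)=\mathbb E\bigl[q^{\operatorname{def}(G_t)}\bigr]>0 .$$

**The derivative.** Let $s$ be the fraction of frozen slots in $G_t$. A new singleton is frozen with probability $s$. A new $k$-set is entirely frozen with probability
$$s_k=\binom{sm}k\Big/\binom mk\ \ge\ s^k-\frac{k^2}m .$$
For $X\sim\mathrm{Po}(\theta)$ and bounded $f$, we have $\frac{d}{d\theta}\mathbb E f(X)=\mathbb E[f(X+1)-f(X)]$. Therefore
$$Z'(t)=(1-q)\,m\;\mathbb E\bigl[q^{\operatorname{def}(G_t)}(\mu s-\lambda s_k)\bigr].$$
By convexity, $s^k\ge kx^{k-1}s-(k-1)x^k$. Hence $\mu s-\lambda s^k\le\frac{k-1}k\mu x$ for every value of $s$. Using $(1-q)\mu=\mu-\tau$ and integrating $Z'/Z$ gives
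$$\ln Z(1)\le\ln Z(0)+\tfrac{k-1}k(\mu-\tau)\,x\,m+\lambda k^2.$$

**The endpoints.** In $G_0$, the slots independently receive $\mathrm{Po}(\mu)$ singletons. A slot with $i\ge1$ singletons contributes $i-1$ to $\operatorname{def}$. Since $\sum_{i\ge1}\tau^{i-1}/i!=1/y$, we get
$$Z(0)^{1/m}=e^{-\mu}\Bigl(1+\sum_{i\ge1}\frac{q^{i-1}\mu^i}{i!}\Bigr)=e^{-\mu}\Bigl(1+\frac\mu y\Bigr)=\frac{e^{-\mu}}{1-x}.$$
At the other end, we keep only the event that $G_1$ has exactly $n$ sets and is placeable:
$$Z(1)\ge e^{-\lambda m}\frac{(\lambda m)^n}{n!}\,P^*(n,m).$$

Combining the three bounds with Stirling's formula yields
$$\tfrac1m\ln P^*(n,m)\le-\ln(1-x)-\mu+\tfrac{k-1}k(\mu-\tau)x+(\lambda-\alpha)+\alpha\ln\frac\alpha\lambda+o(1).$$
By (1), the second, third and fourth terms sum to $-\mu(1-x)-\tau x=-(y+\tau)x$. By (2), the right side is $-\rho(x)+o(1)$. ∎

### A.2 Lower Bound for Full Tables

Given a sequence of tuples, repeatedly delete a tuple that contains a slot occurring exactly once in the remaining sequence. What is left is the *core*. The slots of the core are those that still occur. We use the following result.

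**Theorem 8 (Frieze and Melsted [10, Theorem 2 in the arXiv version]).** *Let $k\ge3$ and $g(z)=z/(k(1-e^{-z})^{k-1})$. Let $\beta>\min_{z>0}g(z)$, and let $z$ be the largest solution of $g(z)=\beta$. With probability $1-o(1)$, the core of $\lfloor\beta M\rfloor$ uniform tuples from $[M]^k$ has $(\beta(1-e^{-z})^k+o(1))M$ keys and $(1-(1+z)e^{-z}+o(1))M$ slots, and it has a matching whose size is the smaller of these two numbers.*

Let $\mathcal C(a,v)$ be the set of sequences of $a$ tuples from $[v]^k$ in which every slot occurs at least twice. Call a member *good* if it has a matching of size $\min(a,v)$.

**Lemma 9.** *Let $k\ge3$ and $J\to\infty$. There are integers $a$ and $v$, both of the form $(1-y)J+o(J)$, such that at least half of $\mathcal C(a,v)$ is good. They satisfy*
$$|\mathcal C(a,v)|=(ka)!\;(e^\tau-1-\tau)^v\;\tau^{-ka}\;e^{o(J)}.$$

*Proof.* We have $(\ln g)'(z)=\frac1z\bigl(1-(k-1)\frac z{e^z-1}\bigr)$, which is positive for $z\ge\tau$ by Observation 5. So Theorem 8 applies with $\beta=\alpha_k^*=g(\tau)$ and $z=\tau$. Both sizes in the theorem then equal $((1-y)x_0+o(1))M$. We take $M=\lfloor J/x_0\rfloor$.

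Replacing the core by another sequence on the same keys and slots, in which every such slot occurs at least twice, does not affect the deletions. Hence, given its keys and slots, the core is uniform in $\mathcal C(a,v)$ up to relabeling. The first claim follows by averaging.

For the second claim, $|\mathcal C(a,v)|=(ka)!\,[z^{ka}](e^z-1-z)^v$. We apply the saddle point estimate for large powers [13, Section VIII.8]. The saddle point solves $z(e^z-1)/(e^z-1-z)=ka/v$. It tends to $\tau$, because $ka/v\to k$ and the left side equals $\tau/(1-y)=k$ at $z=\tau$. ∎

**Lemma 10.** *As $j\to\infty$, $P(j,j)\ge e^{-(R_k(1)+o(1))j}$.*

*Proof.* For $k=2$ we argue as in [16]. It suffices that the first $j-1$ keys form a spanning tree on the slots. By Cayley's formula, this has probability
$$j^{j-2}\,2^{j-1}(j-1)!\,/\,j^{2j-2}=(2/e)^je^{o(j)}.$$
This matches $R_2(1)=1-\ln2$.

Now let $k\ge3$. Fix a small $\delta>0$ and put $J=(1-\delta)j$. Take $a$ and $v$ from Lemma 9, and let $r=\lfloor yJ\rfloor$ and $L=v+r=J+o(J)$. We generate sequences of $a+r$ tuples over $L$ slots as follows.

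1. Choose $a$ *inner* keys, $v$ *inner* slots, and a good member of $\mathcal C(a,v)$ on them.
2. Choose a bijection $\sigma$ from the $r$ *outer* keys to the $r$ *outer* slots.
3. For each outer key $w$, put $\sigma(w)$ into one of the $k$ positions of its tuple. Fill the other positions with slots different from $\sigma(w)$.

For distinct outer keys, draw an arc $w\to w'$ if the tuple of $w$ contains $\sigma(w')$. We keep only the outcomes in which this digraph is acyclic.

**Many outcomes are kept.** If step 3 is done at random, the expected number of directed cycles is at most
$$\sum_{i\ge2}\frac1i\Bigl(\frac{(k-1)r}{L-1}\Bigr)^i\le\sum_{i\ge2}\frac{(2/3)^i}i=\ln3-\frac23<\frac12$$
for large $j$, by Observation 5. So at least half of the outcomes are kept.

**No sequence is generated twice.** Every non-empty set of outer keys has a member $w$ with no incoming arc from that set. The slot $\sigma(w)$ occurs exactly once among these keys and the inner keys. So the deletion process removes all outer keys and no inner key. Thus the sequence determines its inner keys and slots. It also determines $\sigma$, because a second such bijection would yield a directed cycle.

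**Counting.** The probability that $a+r$ uniform tuples over $L$ slots form a generated sequence is therefore at least
$$\frac14\binom{a+r}r\binom Lr\cdot\frac{r!\,k^r(L-1)^{(k-1)r}}{L^{kr}}\cdot\frac{|\mathcal C(a,v)|}{L^{ka}}.$$
We have $k(1-y)=\tau$ and $e^\tau-1-\tau=k(1-y)^2/y$. By Lemma 9, the logarithm of this expression, divided by $J$, tends to
$$2H(y)+y\ln\frac{ky}e+(1-y)\Bigl(\ln\frac{k(1-y)^2}y-k\Bigr)=\ln\frac ky-y-\tau=-R_k(1).$$

Every generated sequence has a placeable subsequence of length $n'=r+\min(a,v)$. There are $\binom{a+r}{n'}=e^{o(J)}$ choices for its positions, so a union bound gives $P(n',L)\ge e^{-(R_k(1)+o(1))J}$. We apply Lemma 6 to pass to $P(j,j)$ and let $\delta\to0$. ∎

### A.3 Lower Bound for Other Load Factors

Fix $x\in(x_0,1)$ and a set $F$ of $j=\lfloor xm\rfloor$ slots. Call a tuple *loose* if it contains at least two distinct slots outside $F$. A uniform tuple is loose with probability $D+o(1)$, and $D>0$.

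A sequence of loose tuples is *peelable* if we can empty it by repeatedly deleting a tuple with a *private* slot. This is a slot outside $F$ that is in no other remaining tuple. Subsequences of peelable sequences are peelable.

**Lemma 11.** *Fix a small $\delta>0$. Let $N=\lfloor(\alpha-x)m\rfloor$ and $N'=N-\lceil\delta m\rceil$. For large $m$, a sequence of $N'$ independent uniform loose tuples is peelable with probability at least $\frac12\binom N{N'}^{-1}$.*

*Proof.* Draw $N$ loose tuples. In each round, delete all tuples that have a private slot. Whether a tuple survives a fixed number of rounds depends only on a neighborhood of bounded depth in the incidence graph of the tuples and the slots outside $F$.

By (1), $N=(\lambda D+o(1))m$. The neighborhood therefore converges in distribution to the following Galton–Watson tree. A slot outside $F$ gets $\mathrm{Po}(\lambda k)$ candidate child tuples. Each of the other $k-1$ entries of a candidate independently lies in $F$ with probability $x$, and is a new child slot otherwise. Candidates with all these entries in $F$ are discarded, as they are not loose.

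Call every child tuple *$0$-alive*. Call it *$(t+1)$-alive* if each of its child slots has a $t$-alive child. Let $p_t$ be the probability that a slot has a $t$-alive child. Put $z_0=1$ and $z_{t+1}=x+(1-x)p_t$. The number of $t$-alive children of a slot is Poisson with mean $\lambda k(z_t^{k-1}-x^{k-1})$, so
$$1-z_{t+1}=(1-x)\exp\bigl(-\lambda k(z_t^{k-1}-x^{k-1})\bigr).$$
The $z_t$ decrease to a limit $z\in[x,1)$ with $\varphi(z)=\varphi(x)$, where $\varphi(z)=\ln(1-z)+\lambda kz^{k-1}$. We have
$$(1-z)\,\varphi'(z)=\lambda k(k-1)z^{k-2}(1-z)-1.$$
At $z=x$ this equals $(k-1)y-1\le0$. It is strictly decreasing for $z\ge x$, because $x\ge\frac{k-2}{k-1}$ by Observation 5. So $\varphi$ is strictly decreasing on $[x,1)$. This forces $z=x$, that is, $p_t\to0$.

A tuple survives $t+1$ rounds only if its first slot outside $F$ has a $t$-alive child. Choose $t$ with $p_t<\delta/4$. For large $m$, the expected number of survivors is at most $\delta m/2$. By Markov's inequality, with probability at least $1/2$, at least $N'$ tuples are deleted. The deleted tuples form a peelable sequence. A union bound over the $\binom N{N'}$ subsequences finishes the proof. ∎

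**Lemma 12.** *If $x\in(x_0,1)$ and $n/m\to\alpha(x)$, then $P(n,m)\ge e^{-(\rho(x)+o(1))m}$.*

*Proof.* Draw $j+N'$ uniform tuples. For a set $F$ of $j$ slots and a set $K$ of $j$ keys, let $E_{F,K}$ be the event that

- the tuples of $K$ lie within $F$ and are placeable, and
- the other $N'$ tuples are loose and peelable with respect to $F$.

This event implies that all keys are placeable: each loose key takes the slot that is private to it when it is deleted.

These events are pairwise disjoint. To see this, call a set of keys *tight* if its tuples cover exactly as many slots as it has keys. Under $E_{F,K}$, the set $K$ is tight and covers $F$. A non-empty set $W$ of loose keys covers at least $|W|+1$ slots outside $F$, since the key deleted last contributes two slots and every other key adds its private slot. Every subset of $K$ covers at least as many slots of $F$ as it has keys. So no tight set contains a loose key. Hence $K$ is the unique largest tight set, and it determines $F$.

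Summing over $F$ and $K$ and using Lemma 11, we get
$$P(j+N',m)\ge\binom mj\binom{j+N'}j\Bigl(\frac jm\Bigr)^{kj}P(j,j)\cdot\frac{(D-o(1))^{N'}}{2\binom N{N'}}.$$
For large $m$ we have $0\le n-(j+N')\le2\delta m$. We apply Lemmas 6 and 10 and then let $\delta\to0$. This shows that $\liminf\frac1m\ln P(n,m)$ is at least
$$H(x)+\alpha H(x/\alpha)+kx\ln x+(\alpha-x)\ln D-xR_k(1).\tag{3}$$

By (1), $D=(\alpha-x)/\lambda$. So the first four terms of (3) sum to
$$(k-2)x\ln x-(1-x)\ln(1-x)+\alpha\ln\frac\alpha\lambda+x\ln\lambda .$$
Now substitute $\ln\lambda=\ln\frac yk-(k-2)\ln x-\ln(1-x)$ in the last term, and use $R_k(1)=y+\tau+\ln\frac yk$. Then (3) becomes
$$-\ln(1-x)+\alpha\ln\frac\alpha\lambda-(y+\tau)x=-\rho(x).\qquad∎$$

### A.4 Proof of Theorem 1

We have $P(n,m)\le P^*(n,m)$, since the slots of a uniform tuple can be completed at random to a uniform $k$-set. So it suffices to bound $P^*$ from above and $P$ from below.

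- For $\alpha_k^*<\alpha<1$, the bounds are Lemmas 7 and 12.
- For $\alpha=1$, the lower bound is Lemma 10 together with $P(n,m)\ge P(m,m)$. For the upper bound, we use $P^*(n,m)\le P^*(\lfloor\alpha(x)m\rfloor,m)$ for fixed $x<1$ and large $m$, apply Lemma 7, and let $x\to1$.
- For $\alpha\le\alpha_k^*$, the upper bound is trivial. As $x\to x_0$, we have $\alpha(x)\to\alpha_k^*$ and $\rho(x)\to0$. Lemma 12, Lemma 6 and monotonicity in $n$ then give $P(n,m)\ge e^{-o(m)}$. ∎

### A.5 Proof of Theorem 2 and Corollary 3

An arbitrary hash function may favor some slots or correlate the probes of a key. The following instance of the argument of Kovačević [14] shows that this does not help. It rests on the theorem of Anari et al. [1] that, for every matroid, the polynomial $\sum_{I\text{ basis}}\prod_{i\in I}z_i$ is log-concave on the non-negative orthant.

**Lemma 13.** *Let $m\ge\max(n,k)$, and let $\pi$ be any distribution on sets of at most $k$ slots. Then $n$ independent samples from $\pi$ are placeable with probability at most $P^*(n,m)$.*

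*Proof.* Enlarging sets only helps, so assume that all sets have size $k$. Take $T\ge m$ copies of every $k$-set. The placeable collections of copies are the independent sets of a transversal matroid of rank $m$. Those of size $n$ are the bases of its truncation.

In the basis polynomial of the truncation, substitute $\pi(A)/T$ for each copy of $A$ and multiply by $n!$. The result $f_T(\pi)$ is the probability that $n$ samples from $\pi$, each with a uniform copy number, are distinct as copies and placeable.

The function $f_T$ is log-concave and invariant under permutations of the slots. The average of $\pi$ over all these permutations is the uniform distribution. Hence $f_T(\pi)\le f_T(\text{uniform})$. As $T\to\infty$, the probability of a repeated copy vanishes, and the claim follows. ∎

*Proof of Theorem 2.* For the upper bound, draw $t=\lceil(n\ln u+1)/P(n,m)\rceil$ fully random functions from $[u]$ to $[m]^k$. A fixed $n$-set is served by none of them with probability at most $e^{-tP(n,m)}<u^{-n}$. A union bound gives, for all $u\geq 2$,
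$$\mathrm{Space}_k(n,m,u)\le-\log_2P(n,m)+\log_2(n\ln u)+O(1).\tag{4}$$

For the lower bound, fix any $k$-probe function $h$. Draw $n$ keys from $[u]$ independently and uniformly. Their slot sets are independent and identically distributed, so by Lemma 13 they are placeable with probability at most $P^*(n,m)$. The keys are distinct with probability at least $(1-n/u)^n=e^{-o(n)}$, and in that case they form a uniform $n$-set. Therefore $h$ serves at most an $e^{o(n)}P^*(n,m)$-fraction of all $n$-sets.

A family that serves even a constant fraction of all $n$-sets thus needs $e^{-o(n)}/P^*(n,m)$ members. This holds for every outcome of any shared randomness. Both bounds now follow from Theorem 1. ∎

*Proof of Corollary 3.* Setting $x=\alpha=1$ in the definition of $R_k$ gives the first formula. Since $k/y=(e^\tau-1)/(1-y)$, it can be rewritten as
$$R_k(1)=y+\ln(1-y)-\ln(1-e^{-\tau}).$$
By Observation 5, $\tau>k-1$ and so $y=O(ke^{-k})$. Hence $y+\ln(1-y)=O(k^2e^{-2k})$ and $e^{-\tau}=e^{-k+ky}=e^{-k}(1+O(k^2e^{-k}))$. This gives the second formula. ∎
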